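\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\roman*),leftmargin=*}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[defn]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bd}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}

\title[Contactomorphisms without translated points]{Contactomorphisms of subcritical boundaries without translated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

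\begin{abstract}
For every Liouville manifold $W$ of positive dimension, we construct a contactomorphism of the ideal boundary of $W\times\C$ which is isotopic to the identity and has no translated points. Thus Sandon's conjecture fails on every subcritically fillable contact manifold of dimension at least three. The examples attain the optimal bound on the oscillation norm. We also show that the conjecture fails for some topologically transitive Reeb flows on the standard spheres of dimension at least five.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $Y$ be a closed cooriented contact manifold, with contact form $\alpha$ and Reeb flow $R_t$. Each contactomorphism $\varphi$ has a \emph{scaling factor} $g$, defined by $\varphi^*\alpha=e^g\alpha$. Following \cite{San12}, a point $x$ is a \emph{translated point} of $\varphi$ if $g(x)=0$ and $\varphi(x)=R_t(x)$ for some $t\in\R$. All our contactomorphisms belong to the identity component $\mathrm{Cont}_0(Y)$, and we measure them by the \emph{oscillation norm} of \cite{She17}:
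\[
  \abs{\varphi}_\alpha=\inf\int_0^1(\max H_t-\min H_t)\,\d t,
\]
where $H_t$ ranges over the contact Hamiltonians whose time-one map is $\varphi$.

Sandon's conjecture \cite{San13} predicts that translated points always exist. Cant \cite{Can24} disproved it for the round form on $S^{2n+1}$, $n\ge1$, which is the ideal boundary of $\C^n\times\C$. Our purpose is to replace $\C^n$ by an arbitrary Liouville manifold $W$.

The ideal boundary of $W\times\C$ has an open book with page $W$ and trivial monodromy. Let $L$ be the skeleton of one page. A Reeb flow is \emph{periodic near $L$} if $R_T=\id$ on a neighbourhood of $L$ for some $T>0$. Let $\kappa(\alpha)$ be the maximum of the contact Hamiltonian of the loop $(w,z)\mapsto(w,e^{2\pi it}z)$. These objects are described in \S\ref{sec:forms}.

\begin{theorem}\label{thm:main}
Let $W$ be a Liouville manifold of positive dimension, and let $Y$ be the ideal contact boundary of $W\times\C$. Let $\alpha$ be any contact form on $Y$ whose Reeb flow is periodic near $L$, and let $\epsilon>0$. Then there is $\varphi\in\mathrm{Cont}_0(Y)$ which has no translated points and satisfies $\abs{\varphi}_\alpha<\kappa(\alpha)+\epsilon$.

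For every $W$ there is such a form for which $\kappa(\alpha)$ equals the least period of a closed Reeb orbit.
\end{theorem}

For the forms in the last sentence the bound is optimal. Indeed, on the ideal boundary of a Liouville manifold, $\varphi$ has a translated point whenever $\abs{\varphi}_\alpha$ is less than the least period. This is \cite[Theorem B]{She17}, in the normalization of \cite[\S1.2]{CH24}. The hypothesis on the dimension is also needed, as translated points always exist on $S^1$.

By a theorem of Cieliebak \cite[Theorem 14.16]{CE12}, every subcritical Weinstein manifold is deformation equivalent to a product $W\times\C$. Hence:

\begin{cor}\label{cor:subcritical}
Every closed contact manifold of dimension at least three which bounds a subcritical Weinstein domain has a contact form $\alpha$ and a contactomorphism, isotopic to the identity, without translated points for $\alpha$. If the manifold has a form with periodic Reeb flow, then $\alpha$ can be any such form.
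\end{cor}

This applies, for instance, to the tight connected sums $\#_k(S^1\times S^2)$ for all $k$.

On the sphere we can say more about the choice of form. A flow is \emph{transitive} if any two non-empty open sets are met by a common orbit.

\begin{theorem}\label{thm:sphere}
Consider the standard contact structure on $S^{2n+1}$.
\begin{enumerate}
\item Let $n\ge1$ and let $\alpha$ be any contact form. The contactomorphisms without translated points form a set with non-empty $C^\infty$-interior in $\mathrm{Cont}_0$ if and only if the Reeb flow is not transitive.
\item Let $n\ge2$. There are contact forms, arbitrarily $C^\infty$-close to the round one, whose Reeb flow is transitive and for which some $\varphi\in\mathrm{Cont}_0$ has no translated points.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is proved in \S\ref{sec:proof} and \S\ref{sec:construction}, and Theorem \ref{thm:sphere} in \S\ref{sec:transitive}.

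\begin{remark}
For the round sphere, Theorem \ref{thm:main} recovers the main theorem of \cite{Can24}, together with the optimal bound on the norm due to Cant and Hedicke \cite{CH24}. The ``if'' half of Theorem \ref{thm:sphere}(i) is implicit in \cite{Can24}. In the opposite direction, translated points are known to exist on boundaries of Liouville domains with non-zero Rabinowitz Floer homology \cite{AM13} or infinite dimensional symplectic homology \cite{MU19}. Both groups vanish for $W\times\C$.
\end{remark}

\begin{remark}\label{rem:earlier}
Write $\Sigma=\set{g=0}$. Cant's idea is to concentrate $\Sigma$ and $\varphi(\Sigma)$ near two points which lie on different Reeb orbits. Hedicke and Shelukhin \cite[Theorem 4.4]{HS24} replace the points by skeleta of pages of an open book, using a contact flow from \cite{CM18}. One must then displace a skeleton from the union of the Reeb orbits through it. Such displacements are available on the boundaries of $W\times\C^2$ and $T^*T^n\times\C$, see \cite[\S1]{HS24}, and on an overtwisted three-sphere \cite{Hed26}.

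To our knowledge, in every earlier counterexample no Reeb orbit meets both $\Sigma$ and $\varphi(\Sigma)$. We also concentrate $\Sigma$ near a skeleton, but we do not require this separation. For many $W$ the displacement is topologically impossible for the standard forms; see Remark \ref{rem:obstruction}.
\end{remark}

\begin{remark}
It is shown in \cite{HS24} that the boundary of $W\times\C$ is non-orderable when $W$ is Weinstein of dimension at least four, and it is suggested there that non-orderability is closely related to the absence of translated points. Theorem \ref{thm:main} confirms the expectation for these manifolds. We do not know whether every non-orderable contact manifold carries a counterexample to Sandon's conjecture, nor whether Theorem \ref{thm:sphere}(ii) holds on $S^3$.
\end{remark}

\section{The standard contact forms on the boundary of \texorpdfstring{$W\times\C$}{W x C}}
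\label{sec:forms}

Let $(W,\lambda)$ be the completion of a connected Liouville domain $W_0$ of dimension $2n\ge2$, with Liouville flow $Z_t$. The \emph{skeleton} $S=\bigcap_t Z_t(W_0)$ is compact and invariant under $Z_t$. The volume of $Z_t(W_0)$ is proportional to $e^{nt}$, so
\begin{equation}\label{eq:null}
  S\text{ has measure zero in }W.
\end{equation}
Define $r:W\to[0,\infty)$ by $r(Z_t(w))=e^t$ for $w\in\bd W_0$, and $r=0$ on $S$. This function is continuous and proper, and it is smooth on $W\setminus S$. Let $\rho_t$ be its Hamiltonian flow on $W\setminus S$. Our sign convention is $\omega(X_K,-)=-\d K$.

On $\C$ we use the coordinates $s=\pi\abs{z}^2$ and $\theta=\arg(z)/2\pi\in\R/\Z$, and the Liouville form $s\,\d\theta$. Put
\[
  X=(W\times\C)\setminus(S\times\set{0}),\qquad \Lambda=\lambda+s\,\d\theta.
\]
The ideal boundary $Y$ is the quotient of $X$ by the Liouville flow $(w,z)\mapsto(Z_t(w),e^{t/2}z)$, and $X$ is the symplectization of $Y$. The set $L\subset Y$ is the image of $S\times(0,\infty)$. A function on $X$ is \emph{homogeneous} if the Liouville flow multiplies it by $e^t$. We use the usual dictionary:
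\begin{enumerate}
\item Contact forms $\alpha=\Lambda/N$ correspond to smooth positive homogeneous functions $N$. The Hamiltonian flow of $N$ lifts the Reeb flow and is also denoted by $R_t$.
\item A contactomorphism $\varphi$ lifts to a diffeomorphism $\Phi$ of $X$ which preserves $\Lambda$, and $N\circ\Phi=e^{-g}N$. Lifts are written with capital letters.
\item Contact isotopies correspond to homogeneous Hamiltonians $K_t$, with contact Hamiltonian $K_t/N$.
\end{enumerate}
In these terms $\kappa(\alpha)=\max(s/N)$, and $p\in X$ lies over a translated point exactly when $\Phi(p)=R_t(p)$ for some $t$.

The round sphere is the case $W=\C^n$, $r=\pi\abs{w}^2$, $N=r+s$. Here $L$ is a point, the Reeb flow is $1$-periodic, and $\kappa=1$.

For general $W$, enlarge $W_0$ by the Liouville flow so that all closed orbits of $\rho_t$ have period at least $1$. Take a smooth convex function $m:[0,\infty)\to[1,\infty)$ with $m=1$ near $0$ and $m(u)=u$ for $u\ge2$. The associated \emph{product form} is given by $N=r\,m(s/r)$, extended by $N=s$ where $r=0$.

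\begin{lemma}\label{lem:product}
The Reeb flow of a product form is periodic near $L$. Its least period is $1$, and $\kappa=1$.
\end{lemma}
\begin{proof}
On the invariant open set $\set{s>2r}$ we have $N=s$, so the flow there is the $1$-periodic rotation of $\C$. Convexity gives $m(u)\ge u$, and hence $\kappa=1$. Where $r>0$, the ratio $u=s/r$ is conserved and
\[
  X_N=(m(u)-um'(u))X_r+m'(u)\bd_\theta,
\]
with both coefficients in $[0,1]$. If the first coefficient is positive, then a closed orbit projects to a closed orbit of $\rho_t$, traversed with speed at most $1$. If it vanishes, then the second coefficient is $1$ and $z\ne0$. In both cases the period is at least $1$.
\end{proof}

\begin{remark}\label{rem:obstruction}
For a product form, the Reeb orbits through $L$ fill out $\set{r=0}$. Identify $Y$ with $\set{N=1}$ and project to $W$. Suppose an isotopy displaces $L$ from $\set{r=0}$. It then displaces a neighbourhood of $L$ in its page, so the homotopy equivalence $\set{r\le c}\to W$ factors up to homotopy through one component of $W\setminus S\simeq\bd W_0$. This is impossible if $W$ is a surface of negative Euler characteristic, or if $W=T^*Q$ with $Q$ closed, oriented and $\chi(Q)\neq0$.
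\end{remark}

Finally, we fix a family of perturbations. Choose homogeneous functions $K_1,\dots,K_l$ whose differentials span $T^*X$ everywhere; for example, take $N$ and its products with the components of an embedding of $Y$ in a Euclidean space. Let $\Psi_b$ be the time-one map of $\sum b_iK_i$. Since $Y$ is compact, there is an open ball $P\subset\R^l$ around $0$ such that
\begin{equation}\label{eq:submersion}
  P\to X,\quad b\mapsto\Psi_b(p),\quad\text{is a submersion for every }p\in X.
\end{equation}
Note that $\abs{\psi_b}_\alpha\to0$ as $b\to0$.

\section{Proof of the main result}
\label{sec:proof}

The plan is to control the pairs $(x,\varphi(x))$ with $x\in\Sigma$, rather than the two sets $\Sigma$ and $\varphi(\Sigma)$ separately. We will make $x$ and $\varphi(x)$ lie near the same skeleton $L$, with nearly the same coordinate in $W$. It then suffices to move each point of $L$ off \emph{its own} Reeb orbit, and a generic perturbation does this because of \eqref{eq:null}. Let
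\[
  \mathcal D=\set{((w,x),(w,x')):w\in S,\ x,x'\in(0,\infty)}\subset X\times X,
\]
where $(0,\infty)$ is the positive real axis in $\C$.

\begin{defn}
A sequence of contactomorphisms $\varphi_k$ has the \emph{diagonal property} if, for every sequence $p_k\in X$, each limit point of $(p_k,\Phi_k(p_k))$ in $X\times X$ belongs to $\mathcal D$.
\end{defn}

This property does not refer to a contact form. The following is proved in \S\ref{sec:construction}.

\begin{prop}\label{prop:diagonal}
For each $\epsilon>0$ there is a sequence $\varphi_k\in\mathrm{Cont}_0(Y)$ with the diagonal property such that $\limsup_k\abs{\varphi_k}_\alpha\le(1+\epsilon)\kappa(\alpha)$ for every contact form $\alpha$.
\end{prop}

By a \emph{relation} we mean a closed set $E\subset X\times X$, invariant under the Liouville flow acting on both factors at once, on which $N(p)=N(p')$ for some contact form $N$. We say that $\varphi$ \emph{avoids} $E$ if the graph of $\Phi$ is disjoint from $E$. It is enough to check this over the compact set $\set{N=1}$, so avoiding $E$ is a $C^1$-open condition on $\varphi$. The main example is
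\[
  E_\alpha=\text{the closure of }\set{(p,R_t(p)):p\in X,\ t\in\R}.
\]
A contactomorphism which avoids $E_\alpha$ has no translated points for $\alpha$.

\begin{lemma}\label{lem:limit}
Let $\varphi_k$ have the diagonal property and let $E$ be a relation. Suppose that $(p,\Psi(p'))\notin E$ for all $(p,p')\in\mathcal D$. Then $\psi\varphi_k$ avoids $E$ for all large $k$.
\end{lemma}
\begin{proof}
Otherwise there are points $p_k$ with $(p_k,\Psi\Phi_k(p_k))\in E$ for infinitely many $k$. After rescaling, both entries lie in the compact set $\set{N=1}$. Along a subsequence $p_k\to p$ and $\Phi_k(p_k)\to p'$ in $X$. Then $(p,p')\in\mathcal D$, and $(p,\Psi(p'))\in E$ because $E$ is closed. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\alpha$ be any contact form. For almost every $b\in P$, we have $\Psi_b(p')\ne R_t(p)$ for all $(p,p')\in\mathcal D$ and all $t\in\R$.
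\end{lemma}
\begin{proof}
Since $S$ is invariant under $Z_t$, we may rescale so that $p=(w,1)$. Consider
\[
  \mathcal M=\set{(b,w,x,t)\in P\times W\times(0,\infty)\times\R:\Psi_b(w,x)=R_t(w,1)}.
\]
By \eqref{eq:submersion}, this equation is cut out transversally, and the projection $\mathcal M\to W\times(0,\infty)\times\R$ is a submersion. Since $\dim X=\dim W+2$, we have $\dim\mathcal M=\dim P$. By \eqref{eq:null}, the subset of $\mathcal M$ where $w\in S$ has measure zero. A smooth map between manifolds of equal dimension sends null sets to null sets, so the image of this subset in $P$ has measure zero. Any $b$ outside the image has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $R_T=\id$ on an open set $U\supset L$. The same then holds on the preimage $\widetilde U\subset X$, because $R_T$ preserves $N$. If $(p,p')\in E_\alpha$ and $p\in\widetilde U$, then $(p,p')$ is a limit of pairs $(p_i,R_{t_i}(p_i))$ in which we may take $t_i\in[0,T]$. Hence $p'=R_t(p)$ for some $t$.

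By Lemma \ref{lem:generic}, there are therefore arbitrarily small $b$ such that $(p,\Psi_b(p'))\notin E_\alpha$ for all $(p,p')\in\mathcal D$. Take $\varphi_k$ from Proposition \ref{prop:diagonal}. By Lemma \ref{lem:limit}, $\psi_b\varphi_k$ has no translated points when $k$ is large. Concatenating isotopies gives
\[
  \abs{\psi_b\varphi_k}_\alpha\le\abs{\psi_b}_\alpha+\abs{\varphi_k}_\alpha.
\]
This is less than $\kappa(\alpha)+\epsilon$ if $b$ and the constant in Proposition \ref{prop:diagonal} are small and $k$ is large. The last assertion of the theorem is Lemma \ref{lem:product}.
\end{proof}

\begin{remark}
For an arbitrary form $\alpha$ and any $T>0$, the same proof applies to the relation $\set{(p,R_t(p)):\abs{t}\le T}$. It gives $\varphi$ with $\abs{\varphi}_\alpha<\kappa(\alpha)+\epsilon$ and no translated points of time shift $\abs{t}\le T$.
\end{remark}

\section{Constructing contactomorphisms with the diagonal property}
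\label{sec:construction}

We first reduce the construction to the plane. A reduction to two dimensions is also used, for the sphere, in \cite{CH24}. Hamiltonians are allowed to be piecewise smooth in time, and to be defined on any time interval. Reparametrizing time removes both liberties without changing the final map or the integral of the oscillation.

Call a smooth Hamiltonian $G_t$ on $\C$ \emph{admissible} if it has the form $s\,h_t(\theta)$ outside a compact set. Let $\gamma_t$ be its flow and $\gamma$ the final map. Define its \emph{action} by
\[
  a(\zeta)=\int(G_t-s\,\bd_sG_t)(\gamma_t(\zeta))\,\d t.
\]
The integrand vanishes wherever $G_t=s\,h_t(\theta)$ locally.

\begin{lemma}\label{lem:suspension}
If $G_t$ is admissible, then $K_t(w,z)=r(w)\,G_t(z/\sqrt{r(w)})$ extends to a smooth homogeneous Hamiltonian on $X$. Where $r=r(w)>0$, the final map of its flow is
\begin{equation}\label{eq:suspension}
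  \Phi(w,z)=\big(\rho_{a(\zeta)}(w),\,\sqrt{r}\,\gamma(\zeta)\big),\qquad\zeta=z/\sqrt{r}.
\end{equation}
\end{lemma}
\begin{proof}
Near a point of $S\times(\C\setminus\set{0})$ the ratio $s/r$ is large, so $K_t=s\,h_t(\theta)$ there. This gives the smooth extension, and homogeneity is clear. As $K_t$ depends on $w$ only through $r$, the $W$-component of its vector field is
\[
  (\bd_rK_t)X_r=(G_t-s\,\bd_sG_t)(\zeta)\,X_r.
\]
In particular $r$ is conserved. The $\C$-component is $\sqrt r\,X_{G_t}(\zeta)$, so $\zeta$ follows the flow of $G_t$. Integrating gives \eqref{eq:suspension}.
\end{proof}

To keep $w$ nearly fixed, we need maps of the plane with small action. The next lemma shows that such maps can still displace very large discs. Write $B(c)=\set{s\le c}\subset\C$.

\begin{lemma}\label{lem:plane}
Let $0<\epsilon<1$. There are a constant $A\ge1$ and functions $\ell_\pm:[0,3]\to[0,\infty)$, with $\int(\ell_++\ell_-)\,\d t\le1+\epsilon$, which have the following property. For any numbers $0<\delta_k\le1/k$, $k\ge2$, there are admissible Hamiltonians $G^k_t$, $t\in[0,3]$, with final maps $\gamma_k$ and actions $a_k$, such that:
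\begin{enumerate}
\item $\gamma_k(B(k))\cap B(k)=\emptyset$.
\item $\abs{a_k}\le A\delta_k$, and $a_k=0$ outside $B(Ak)$.
\item Suppose that, along a subsequence, $s(\zeta_k)\to\infty$ and $s(\gamma_k(\zeta_k))/s(\zeta_k)$ has a finite positive limit. Then $\theta(\zeta_k)\to0$ and $\theta(\gamma_k(\zeta_k))\to0$ along that subsequence.
\item $-\ell_-(t)\,s-A\delta_k\le G_t^k\le\ell_+(t)\,s+A\delta_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\gamma_k$ is a composition of three maps. The first sends $B(k)$ into the union of a tiny disc and a sector in the lower half-plane. The inverse of the third does the same with a sector in the upper half-plane. The second is supported near the origin and separates these two sets.

\smallskip
\emph{Step 1: two maps of the circle.} Let $\eta=\epsilon/8$, and consider the arcs
\[
  I_1=[-\eta,\tfrac12+\eta],\qquad I_2=[-\tfrac12-\eta,\eta],
\]
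which cover $\R/\Z$. For $j=1,2$ choose a smooth function $v_j:\R\to\R$ with $v_j(\theta+1)=v_j(\theta)+1$ such that:
\begin{itemize}
\item $v_j=0$ on $I_j$,
\item $v_j'>0$ outside $I_j+\Z$,
\item $v_j'\ge1$ outside the $\eta$-neighbourhood of $I_j+\Z$.
\end{itemize}
The periodic function $e_j=v_j-\id$ vanishes at $0$. Its derivative is at least $-1$ everywhere, and is non-negative outside an arc of length $\frac12+4\eta$. Thus
\begin{equation}\label{eq:osc}
  \min e_j\le0\le\max e_j,\qquad\max e_j-\min e_j\le\tfrac12+4\eta.
\end{equation}
Let $M\ge1$ be an upper bound for $v_1'$ and $v_2'$.

Now fix $k$, and abbreviate $\delta=\delta_k$ and $\mu=k/\delta\ge k^2$. For $\tau\in[0,1]$, the map
\[
  f_{j,\tau}=\id+\tau(1-1/\mu)e_j
\]
defines a diffeomorphism of the circle with $1/\mu\le f_{j,\tau}'\le M$. This isotopy is generated by the vector field $h_{j,\tau}=(1-1/\mu)\,e_j\circ f_{j,\tau}^{-1}$. The final map $f_j=f_{j,1}$ satisfies
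\begin{equation}\label{eq:derivative}
  f_j'=1/\mu+(1-1/\mu)v_j',
\end{equation}
and it converges uniformly to $v_j$ as $k\to\infty$.

\smallskip
\emph{Step 2: lifting to the plane.} On $\C\setminus\set{0}$, the Hamiltonian $s\,h_{j,\tau}(\theta)$ generates the isotopy
\[
  (s,\theta)\mapsto\big(s/f_{j,\tau}'(\theta),\,f_{j,\tau}(\theta)\big).
\]
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. Put $\nu=1/(M\mu)$, and let $c_j$ be the time-one map of the admissible Hamiltonian
\[
  G_{j,\tau}=\chi(s/\nu)\,s\,h_{j,\tau}(\theta).
\]
Trajectories starting outside $B(1/\mu)$ stay outside $B(\nu)$, so they are unaffected by the cut-off and have zero action. Therefore
\begin{equation}\label{eq:cj}
  c_j(s,\theta)=\big(s/f_j'(\theta),\,f_j(\theta)\big)\ \text{ for }s>1/\mu,\qquad c_j(B(1/\mu))\subset B(1).
\end{equation}
The inclusion follows from the formula by taking complements, since $f_j'\ge1/\mu$. Everywhere in the plane,
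\begin{equation}\label{eq:action}
  \abs{G_{j,\tau}-s\,\bd_sG_{j,\tau}}=\frac{s^2}{\nu}\abs{\chi'(s/\nu)\,h_{j,\tau}}\le\delta\max\abs{\chi'}\max\abs{e_j}.
\end{equation}

Let $D_j$ be the closure of the sector $\set{\theta\notin I_j}$. In the coordinates $\zeta=x+iy$,
\[
  D_1=\set{y\le-\tan(2\pi\eta)\abs{x}},\qquad D_2=\set{y\ge\tan(2\pi\eta)\abs{x}}.
\]
If $q\notin B(\delta)\cup D_j$, then \eqref{eq:derivative} and \eqref{eq:cj} give $s(c_j(q))=\mu s(q)>k$. Hence
\begin{equation}\label{eq:sector}
  c_j^{-1}(B(k))\subset B(\delta)\cup D_j.
\end{equation}

\smallskip
\emph{Step 3: the displacement.} The region between $D_1$ and the real axis has infinite area. So there is a compactly supported smooth function $F:\R\to\R$ with $\int F=0$ such that $B(1)\cup D_1\subset\set{y<F(x)}$. By reflection, $B(1)\cup D_2\subset\set{y>-F(x)}$. Let
\[
  H(x,y)=-2\chi_0(y)\int_{-\infty}^xF,
\]
where $\chi_0$ has compact support and equals $1$ for $\abs{y}\le1+\max\abs{F}$. Then $H$ is supported in some disc $B(A_0)$ with $A_0\ge1$. Its time-one map takes the graph of $F$ to the graph of $-F$, and hence takes $\set{y<F(x)}$ to $\set{y<-F(x)}$.

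Let $d$ be the time-one map of the rescaled Hamiltonian $H_\delta(\zeta)=\delta H(\zeta/\sqrt\delta)$. It is supported in $B(A_0\delta)$, and
\begin{equation}\label{eq:displace}
  d(B(\delta)\cup D_1)\cap(B(\delta)\cup D_2)=\emptyset.
\end{equation}
Both $H_\delta$ and its action are bounded by $\delta$ times a constant which depends only on $H$.

\smallskip
\emph{Step 4: the composition.} Let $G^k_t$ be the concatenation of $-G_{1,1-\tau}$, $H_\delta$ and $G_{2,\tau}$, each run for unit time. Its final map is
\[
  \gamma_k=c_2\circ d\circ c_1^{-1}.
\]
Property (i) follows from \eqref{eq:sector} and \eqref{eq:displace}. Property (iv) follows from \eqref{eq:osc}, with $(\ell_-,\ell_+)$ equal to $(\max e_1,-\min e_1)$, $(0,0)$ and $(-\min e_2,\max e_2)$ on the three time intervals.

The bound $\abs{a_k}\le A\delta$ follows from \eqref{eq:action} and Step 3, with $A\ge A_0$ independent of $k$ and $\delta$. Write $\zeta=c_1(q)$. If $q\notin B(A_0\delta)$, then all three parts of the trajectory of $\zeta$ have zero action. If $q\in B(A_0\delta)$, then $s(\zeta)\le\mu A_0\delta=A_0k$ by \eqref{eq:cj}. This proves (ii).

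For (iii), put $q_k=c_1^{-1}(\zeta_k)$, $q_k'=d(q_k)$ and $\zeta_k'=c_2(q_k')=\gamma_k(\zeta_k)$. For large $k$ both $\zeta_k$ and $\zeta_k'$ lie outside $B(1)$, so the formula in \eqref{eq:cj} applies to $q_k$ and $q_k'$:
\[
  f_1'(\theta(q_k))=\frac{s(q_k)}{s(\zeta_k)},\qquad f_2'(\theta(q_k'))=\frac{s(q_k')}{s(\zeta_k')}.
\]
We claim that both numbers tend to $0$. For those $k$ with $q_k\in B(A_0\delta)$, also $q_k'\in B(A_0\delta)$, so the numerators are bounded and the denominators tend to infinity. For the other $k$ we have $q_k'=q_k$. The ratio of the two numbers is then bounded above and away from zero, and one of them equals $1/\mu$ because $I_1\cup I_2=\R/\Z$. This proves the claim.

By \eqref{eq:derivative}, the angles $\theta(q_k)$ can accumulate only in $I_1$, and the angles $\theta(q_k')$ only in $I_2$. Since $f_j\to v_j$ uniformly and $v_j=0$ on $I_j$, both $\theta(\zeta_k)=f_1(\theta(q_k))$ and $\theta(\zeta_k')=f_2(\theta(q_k'))$ tend to $0$.
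\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diagonal}]
We may assume $\epsilon<1$. Let $A$ be given by Lemma \ref{lem:plane}, and fix a metric on $W$. The flow $\rho_t$ need not extend over $S$, but it is smooth on the compact sets $\set{k^{-2}\le r\le1}$. So we can choose $0<\delta_k\le1/k$ such that
\begin{equation}\label{eq:delta}
  \mathrm{dist}(\rho_t(w),w)\le1/k\quad\text{whenever }\abs{t}\le A\delta_k\text{ and }k^{-2}\le r(w)\le1.
\end{equation}
Take $G^k_t$ from Lemma \ref{lem:plane}, and let $K^k_t$ and $\Phi_k$ be obtained from it by Lemma \ref{lem:suspension}. Property (iv) gives
\[
  -\ell_-(t)\,s-A\delta_k\,r\le K^k_t\le\ell_+(t)\,s+A\delta_k\,r.
\]
Dividing by $N$ and integrating over $[0,3]$, we get
\[
  \abs{\varphi_k}_\alpha\le(1+\epsilon)\kappa(\alpha)+6A\delta_k\max(r/N),
\]
which proves the bound on the norms.

For the diagonal property, suppose that along a subsequence
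\[
  p_k=(w_k,z_k)\to(w,z)\in X,\qquad\Phi_k(p_k)=(w_k',z_k')\to(w',z')\in X.
\]
The set $\set{r>0}$ is dense and each $\Phi_k$ is continuous, so we may assume $r(w_k)>0$. By \eqref{eq:suspension},
\[
  r(w_k')=r(w_k),\qquad\zeta_k=z_k/\sqrt{r(w_k)},\qquad\gamma_k(\zeta_k)=z_k'/\sqrt{r(w_k)}.
\]
If $r(w)>0$, then $\zeta_k$ and $\gamma_k(\zeta_k)$ are both bounded, contradicting (i). Hence $w,w'\in S$, and so $z,z'\ne0$. It follows that $s(\zeta_k)\to\infty$ and $s(\gamma_k(\zeta_k))/s(\zeta_k)\to s(z')/s(z)$. By (iii), $z$ and $z'$ are positive real numbers.

It remains to compare $w_k'=\rho_{a_k(\zeta_k)}(w_k)$ with $w_k$. They are equal if $a_k(\zeta_k)=0$. Otherwise (ii) gives $r(w_k)\ge s(z_k)/(Ak)$, so $k^{-2}\le r(w_k)\le1$ for large $k$. Then (ii) and \eqref{eq:delta} give $\mathrm{dist}(w_k',w_k)\le1/k$. Thus $w'=w$, and the limit lies in $\mathcal D$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

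\section{Transitive Reeb flows on the sphere}
\label{sec:transitive}

In this section $W=\C^n$, so that $Y=S^{2n+1}$ and $L$ is a single point.

\begin{proof}[Proof of Theorem \ref{thm:sphere}(i)]
Suppose that no Reeb orbit meets both of the non-empty open sets $U$ and $U'$. The group $\mathrm{Cont}_0(Y)$ acts transitively on $Y$, so after pulling back $\alpha$ by a contactomorphism we may assume $L\in U$. Choose $\psi$ with $\psi(L)\in U'$. Then Lemma \ref{lem:limit} applies to $E_\alpha$ and gives a contactomorphism avoiding $E_\alpha$. This is a $C^1$-open condition.

Conversely, suppose the flow is transitive, and let $\varphi$ be arbitrary. Since $\varphi$ preserves the total contact volume, its scaling factor vanishes somewhere. So there is $p$ with $N(p)=N(\Phi(p))=1$. Transitivity gives $p_i\to p$ in $\set{N=1}$ and times $t_i$ with $R_{t_i}(p_i)\to\Phi(p)$. By \eqref{eq:submersion} and the implicit function theorem, there are $b_i\to0$ with $\Psi_{b_i}\Phi(p_i)=R_{t_i}(p_i)$ for large $i$. Thus $\varphi$ is a $C^\infty$-limit of contactomorphisms which have translated points.
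\end{proof}

For part (ii) we use the conjugation method of Anosov and Katok \cite{AK70,Kat73}. The additional point is to choose the conjugating maps so that no translated points are created. Assume $n\ge2$.

The Hamiltonians $J_1=r+s$ and $J_2=s$ generate the \emph{standard action} of the torus $\R^2/\Z^2$ on $X$. Its orbit relation is a relation in the sense of \S\ref{sec:proof}. Apply Lemma \ref{lem:limit} to it, with $\psi$ moving $L$ off the circle $\set{w=0}$. We obtain a contactomorphism $\varphi$ which avoids the orbit relation. By \eqref{eq:submersion} and Sard's theorem, after composing with a small generic $\psi_b$ we may also assume that $0$ is a regular value of its scaling factor for the round form. We fix this $\varphi$ from now on.

Let $\T$ be a conjugate of the standard action by a contactomorphism, and again write $J_1,J_2$ for its Hamiltonians. A pair $(\T,N)$ is \emph{good} if:
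\begin{enumerate}[label=(\alph*)]
\item $N=c_1J_1+c_2J_2$ is positive, with $c_1,c_2\in\mathbb Q$;
\item $\varphi$ avoids the orbit relation of $\T$;
\item $0$ is a regular value of the scaling factor of $\varphi$ for the form $N$.
\end{enumerate}
The standard action and the round form make a good pair. For any good pair, the Reeb orbits lie in $\T$-orbits, so $\varphi$ has no translated points.

\begin{lemma}\label{lem:connect}
Let $(\T,N)$ be good, and let $U,U'\subset Y$ be non-empty open sets. Then there is a good pair $(\T',N)$ such that some $\T'$-orbit meets both $U$ and $U'$.
\end{lemma}
\begin{proof}
Identify $Y$ with $\set{N=1}$. By (a), the Reeb flow is the action of a circle subgroup $C\subset\T$. By (c),
\[
  \Gamma=\set{(x,\varphi(x)):g(x)=0}\subset Y\times Y
\]
is a compact submanifold of codimension $2n+2\ge6$. Condition (b) says that $\Gamma$ contains no pair of points lying on one $\T$-orbit.

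Let $Y_0\subset Y$ be the set where $\T$ acts freely. It is open, dense and connected, as its complement is a union of two submanifolds of codimension at least two. We claim that there is a smooth path $\beta:[0,1]\to Y_0$ from $U'$ to $U$ whose image, also denoted by $\beta$, satisfies
\begin{equation}\label{eq:path}
  \Gamma\cap(C\beta\times\T\beta)=\emptyset=\Gamma\cap(\T\beta\times C\beta).
\end{equation}
Start with any such path, without the condition \eqref{eq:path}. By (b) and compactness, there is $\eta>0$ such that $\Gamma$ misses $\T\beta(\tau)\times\T\beta(\tau')$ whenever $\abs{\tau-\tau'}\le\eta$, and this remains true for nearby paths. Using bump functions supported in intervals shorter than $\eta$, place $\beta$ in a finite dimensional family $\beta_u$ such that $u\mapsto(\beta_u(\tau),\beta_u(\tau'))$ is a submersion whenever $\abs{\tau-\tau'}\ge\eta$. Each product in \eqref{eq:path} is described by five parameters: $\tau$, $\tau'$, one for $C$ and two for $\T$. Since $\Gamma$ has codimension at least six, Sard's theorem shows that \eqref{eq:path} holds for almost every small $u$. This proves the claim.

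Let $\tau_*$ be the first time at which $\beta$ meets the torus $\T\beta(1)$, and let $\beta_*$ be the part of the path up to that time. Then $C\beta_*$ meets this torus in a single circle. The torus meets $U$ in a non-empty open subset of itself, so we can choose
\[
  y\in(U\cap\T\beta(1))\setminus C\beta_*.
\]
By \eqref{eq:path} and compactness, $C\beta_*$ has a connected $C$-invariant open neighbourhood $O\subset Y_0$ with $y\notin O$ and
\begin{equation}\label{eq:tube}
  \Gamma\cap(O\times\T O)=\emptyset=\Gamma\cap(\T O\times O).
\end{equation}
The quotient $O/C$ is a connected symplectic manifold, so a compactly supported Hamiltonian isotopy of it takes the class of $\beta(0)$ to the class of $\beta(\tau_*)$. Pull its Hamiltonian back to $O$ and extend by zero. This generates a contactomorphism $\sigma$ which preserves the contact form, is supported in $O$, and satisfies $\sigma(\beta(0))\in C\beta(\tau_*)\subset\T y$.

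Put $\T'=\sigma^{-1}\T\sigma$. Since $\sigma(y)=y$, the orbit $\T'y$ contains both $y\in U$ and $\beta(0)\in U'$. Condition (a) holds for $(\T',N)$ because the lift of $\sigma$ preserves $N$, and (c) is unchanged.

To check (b), suppose that $(x,x')\in\Gamma$ and $\sigma(x')\in\T\sigma(x)$. If neither $x$ nor $x'$ lies in $O$, then $x'\in\T x$, contradicting (b) for $\T$. If $x\in O$, then $\sigma(x')\in\T O$. The set $\T O$ contains the support of $\sigma$ and is therefore preserved by $\sigma$. So $x'\in\T O$, contradicting \eqref{eq:tube}. The case $x'\in O$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(ii)]
Let $(U_k,U_k')$, $k\ge1$, run through all pairs of non-empty sets in a countable basis of $Y$. Fix a complete metric on the space of smooth homogeneous functions which induces the $C^\infty$ topology. Let $(\T_0,N_0)$ be the standard good pair, and let $\mathcal U_0$ be any open neighbourhood of $N_0$ consisting of positive functions.

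Suppose we have a good pair $(\T_{k-1},N_{k-1})$ and an open set $\mathcal U_{k-1}\ni N_{k-1}$. Lemma \ref{lem:connect} gives a good pair $(\T_k,N_{k-1})$ with an orbit meeting $U_k$ and $U_k'$. Change the coefficients $c_1,c_2$ slightly so that they are rationally independent. Each Reeb orbit is then dense in its $\T_k$-orbit, so some Reeb orbit meets both $U_k$ and $U_k'$. This persists when the coefficients are moved to sufficiently close rational values. Since (c) is an open condition, we obtain a good pair $(\T_k,N_k)$ with $N_k\in\mathcal U_{k-1}$.

The form $N=N_k$ has the following two properties:
\begin{itemize}
\item some Reeb orbit meets both $U_k$ and $U_k'$;
\item $\Phi(p)\ne R_t(p)$ for all $p\in X$ and all $\abs{t}\le k$.
\end{itemize}
Both are open conditions on $N$, the second because $Y\times[-k,k]$ is compact. Choose an open neighbourhood $\mathcal U_k$ of $N_k$ on which both hold, with diameter less than $2^{-k}$ and closure contained in $\mathcal U_{k-1}$.

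The sequence $N_k$ converges to a contact form $N$ which lies in every $\mathcal U_k$. Its Reeb flow is transitive by the first property, and $\varphi$ has no translated points for it by the second.
\end{proof}

\end{document}
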